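# A Stieltjes theorem and a sharp Carleman condition for multi-level Hermite–Padé approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition, in terms of a moment problem, for the convergence of the multi-level Hermite–Padé approximants of a Nikishin system with $m$ generating measures. If these measures are not too sparse, it suffices that any one of them satisfy Carleman's condition with the exponent $1/2$ replaced by $1/(m+1)$. This exponent is sharp.

## 1. Introduction

Multi-level Hermite–Padé approximants were defined by López Lagomasino, Medina Peralta and Szmigielski [LMS]. They extend a construction used for the discrete cubic string and the Degasperis–Procesi equation [LS], and for Cauchy biorthogonal polynomials [BGS].

For a single measure on a half-line, Stieltjes [St] proved that the diagonal Padé approximants always converge, and that the limit comes from a measure with the same moments. The conditions of Carleman and Krein, both with exponent $1/2$, are the usual tests for determinacy (see [Sc]). We obtain the multi-level counterparts of these results.

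### 1.1. Nikishin systems and the approximation problem

Fix $m\ge2$ and closed intervals $\Delta_1,\dots,\Delta_m\subset\mathbb R$ such that $\Delta_j\cap\Delta_{j+1}$ is empty or a single point $x_{j,j+1}$. In the second case we say that the intervals *touch*. Write $\widehat\alpha(z)=\int\frac{d\alpha(x)}{z-x}$ and $d\langle\alpha,\beta\rangle=\widehat\beta\,d\alpha$.

**Definition 1.1.** A *chain* is a tuple $\sigma=(\sigma_1,\dots,\sigma_m)$ of finite positive measures, with $\operatorname{supp}\sigma_j\subset\Delta_j$ and no mass at the touching points of $\Delta_j$, such that $\sigma_1,\sigma_m$ have moments of all orders and
$$\int\frac{d\sigma_j(x_j)\cdots d\sigma_k(x_k)}{|x_j-x_{j+1}|\cdots|x_{k-1}-x_k|}<\infty,\qquad j<k .$$
Put $s_{j,j}=\sigma_j$ and, for $j<k$, $s_{j,k}=\langle\sigma_j,s_{j+1,k}\rangle$ and $s_{k,j}=\langle\sigma_k,s_{k-1,j}\rangle$. The *moments of the chain* are the moments of the measures $s_{1,j}$ and $s_{m,j}$, $1\le j\le m$.

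The chain generates a *Nikishin system* if, in addition, each $\sigma_j$ has moments of all orders and an infinite support with convex hull $\Delta_j$.

Up to the irrelevant signs of the $\sigma_j$, these are the Nikishin systems of [LMS]. The notion originates in [N].

For such a system and $n\in\mathbb N$ there are unique polynomials $a_{n,0},\dots,a_{n,m-1}$ of degree $n-1$, and $a_{n,m}$ monic of degree $n$, such that the forms
$$\mathcal A_{n,j}=(-1)^ja_{n,j}+\sum_{k=j+1}^m(-1)^ka_{n,k}\widehat s_{j+1,k},\qquad 0\le j\le m,$$
satisfy $\mathcal A_{n,0}=\mathcal O(z^{-n-1})$ and $\mathcal A_{n,j}=\mathcal O(1/z)$ for $0<j<m$ [LMS, Theorem 1.4]. The question is whether
$$\lim_{n\to\infty}\frac{a_{n,j}}{a_{n,m}}=\widehat s_{m,j+1}\quad\text{locally uniformly in }\mathbb C\setminus\Delta_m,\qquad j=0,\dots,m-1. \tag{1.1}$$

### 1.2. Earlier work

Theorem 1.6 of [LMS] proves (1.1) under either of two hypotheses:

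- $\sigma_m$ satisfies Carleman's condition $\sum_l|\int x^ld\sigma_m|^{-1/(2l)}=\infty$;
- $\Delta_{m-1}$ is bounded and disjoint from $\Delta_m$.

The second limit relation in that theorem is a consequence of (1.1).

Lysov [Ly] extended the construction to multi-indices $\vec n=(n_1,\dots,n_m)$. Here $\deg a_{\vec n,m}=|\vec n|$ and $\mathcal A_{\vec n,j}=\mathcal O(z^{-n_{j+1}-1})$, so the case above is $(n,0,\dots,0)$. He proved convergence along rays for bounded intervals. González Ricardo, López Lagomasino and Medina Peralta [GLM, Theorem 1.1] allowed unbounded intervals when $n_{j+1}\le n_j+N$ with $N$ fixed, under the same two hypotheses as [LMS]. Similar hypotheses appear for type II approximants in [BL]. To our knowledge they have not been weakened.

### 1.3. Statement of main results

In all statements $\sigma$ generates a Nikishin system. Touching is allowed unless the contrary is said.

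**Theorem 1.2.** *For each $n$ there is a chain $\sigma^{[n]}$, each of whose components has exactly $n$ atoms, all interior to the corresponding interval, and whose moments of orders $0,\dots,n-1$ are those of $\sigma$. Moreover,*
$$a_{n,j}/a_{n,m}=\widehat s^{\,[n]}_{m,j+1},\qquad j=0,\dots,m-1 .$$
*In particular, the zeros of every $a_{n,j}$ are real and simple and interlace those of $a_{n,m}$.*

In [LMS] the possibility remained that $m-j-1$ zeros of $a_{n,j}$ lie off $\Delta_m$.

**Theorem 1.3.** *The following are equivalent.*

*(a) Relation (1.1) holds.*

*(b) Whenever the moments of a sequence of chains $\tau^{(r)}$ converge to those of $\sigma$, the measures $\tau_m^{(r)}$ converge weakly to $\sigma_m$.*

*Suppose that no two consecutive intervals touch. Then the approximants always converge: there is a chain $\tau$ with the moments of $\sigma$ such that (1.1) holds with $s_{m,j+1}$ formed from $\tau$. In this case (a) and (b) are also equivalent to each of the following.*

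*(c) Every chain with the moments of $\sigma$ has last component $\sigma_m$.*

*(d) The zero of $a_{n,m}$ nearest to $\Delta_{m-1}$ tends to the endpoint of $\Delta_m$ nearest to $\Delta_{m-1}$.*

By Helly's theorem, (b) holds if $\sigma_m$ is the only measure on $\Delta_m$ with its moments. So Carleman's condition can always be replaced by determinacy. We have not decided whether (c) implies (a) when intervals touch.

For $j<m$, call $\sigma_j$ *thick* if no nonzero bounded holomorphic function on $\mathbb C\setminus\Delta_{j+1}$ vanishes on $\operatorname{supp}\sigma_j\setminus\Delta_{j+1}$. This holds if the support has an accumulation point in $\mathbb R\setminus\Delta_{j+1}$, and in particular if $\sigma_j$ is not purely atomic.

**Theorem 1.4.** *Suppose that $\sigma_1,\dots,\sigma_{m-1}$ are thick and that, for at least one $k\in\{1,\dots,m\}$,*
$$\sum_{l\ge1}\Big(\int|x|^l\,d\sigma_k(x)\Big)^{-\frac1{(m+1)l}}=\infty. \tag{1.2}$$
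*Then (1.1) holds.*

**Theorem 1.5.** *Suppose that all the $\Delta_j$ are half-lines and that, for some $M>0$,*
$$\int_{\Delta_j\cap\{|x|\ge M\}}\frac{\log\sigma_j'(x)}{|x|^{1+1/(m+1)}}\,dx>-\infty,\qquad j=1,\dots,m, \tag{1.3}$$
*where $\sigma_j'$ is the density of the absolutely continuous part. Then no subsequence of $a_{n,m-1}/a_{n,m}$ converges to $\widehat\sigma_m$.*

For example, let $d\sigma_j=e^{-|x|^{\alpha_j}}dx$ on alternating half-lines. The $l$-th root of the $l$-th absolute moment is of order $l^{1/\alpha_j}$, so the two theorems give
$$\text{(1.1) holds}\iff\max_j\alpha_j\ge\frac1{m+1}.$$
The earlier results require $\alpha_m\ge1/2$. Thus (1.1) can hold although every generating measure is indeterminate.

The sufficient conditions extend to multi-indices.

**Corollary 1.6.** *If no two consecutive intervals touch and (1.1) holds, then its analogue holds along every sequence of multi-indices with $|\vec n|\to\infty$ and $n_{j+1}\le n_j+N$, $N$ fixed.*

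This includes $\vec n=(n,\dots,n)$, which gives the diagonal type II approximants of the reversed system.

Section 2 contains the proofs. Appendix A shows that thickness cannot be dropped from Theorem 1.4, and that the approximants may have no limit when intervals touch.

## 2. Proof of the main results

Below, $C,c>0$ denote constants independent of $n$, $\|\alpha\|$ is the total mass of $\alpha$, and $R_n=a_{n,m-1}/a_{n,m}$.

### 2.1. Some auxiliary results and concepts

**Moment matrices.** Fix $n$ and a chain. Let $\phi_1(x)=\psi_m(x)=(1,x,\dots,x^{n-1})^T$ and
$$\phi_{j+1}(y)=\int\frac{\phi_j(x)\,d\sigma_j(x)}{x-y},\qquad \psi_j(x)=\int\frac{\psi_{j+1}(y)\,d\sigma_{j+1}(y)}{x-y}.$$
The *data of order $n$* are
$$G=\int\phi_j\psi_j^T\,d\sigma_j,\quad G_j=\int x\,\phi_j\psi_j^T\,d\sigma_j,\quad u_j=\int\phi_j\,d\sigma_j,\quad v_j=\int\psi_j\,d\sigma_j .$$
The underlying multiple integrals converge absolutely, because $|x_j-x_{j+1}|\ge1$ once either variable is large and $|x_j|\le|x_1|+\sum_l|x_l-x_{l+1}|$. The matrix $G$ does not depend on $j$. The vectors $u_j$ and $(-1)^{m-j}v_j$ list the first $n$ moments of $s_{1,j}$ and $s_{m,j}$.

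With $I_{k,l}=\int x_1^kx_m^l\prod_jd\sigma_j(x_j)/\prod_j(x_j-x_{j+1})$ we have
$$G=(I_{k,l}),\quad G_1=(I_{k+1,l}),\quad G_m=(I_{k,l+1}),\quad v_1=(I_{0,l}),\quad u_m=(I_{k,0}), \tag{2.1}$$
$$G_j-G_{j+1}=u_jv_{j+1}^T. \tag{2.2}$$
Summing (2.2) expresses $I_{k+1,l}-I_{k,l+1}$ through the moments of the chain. Hence all the data are polynomials in those moments.

Andréief's identity and Cauchy's determinant give, as for the Cauchy matrix chain [BGS, BB],
$$\det G=\int d\Gamma,\qquad T_j(z):=\det(zG-G_j)=\int X_j(z)\,d\Gamma, \tag{2.3}$$
where $X_j(z)=\prod_{k=1}^n(z-x_{j,k})$ and
$$d\Gamma=\pm\frac1{(n!)^m}\,\frac{\prod_j\prod_{k<l}(x_{j,k}-x_{j,l})^2}{\prod_{j<m}\prod_{k,l}|x_{j,k}-x_{j+1,l}|}\prod_{j,k}d\sigma_j(x_{j,k}).$$
So $\det G\ne0$ if and only if every support has at least $n$ points. If every support has at least $n$ points interior to its interval, then every real zero of $T_j$ lies in the interior $\Delta_j^\circ$.

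**The forms.** For a polynomial $f$ put $f_m=f$ and $f_{j-1}(z)=\int\frac{f_j(x)}{z-x}d\sigma_j(x)$. By [LMS, Theorem 1.4 and Lemma 2.2], $\mathcal A_{n,j}=f_j$ for $f=(-1)^ma_{n,m}$, and
$$\int x^l\mathcal A_{n,1}\,d\sigma_1=0\quad(l<n),\qquad a_{n,j}(z)=\int\frac{a_{n,m}(z)-a_{n,m}(x)}{z-x}\,ds_{m,j+1}(x). \tag{2.4}$$
We take these formulas as definitions for any chain with infinite supports. Since $\det G\neq0$, they determine the $a_{n,j}$ as continuous functions of the data of order $n$.

We also need the identity
$$(-1)^j(a_{n,j}-a_{n,m}\widehat s_{m,j+1})=\mathcal A_{n,j}+\sum_{k=j+1}^{m-1}(-1)^{k-j}\widehat s_{k,j+1}\mathcal A_{n,k} \tag{2.5}$$
from [LMS, Lemma 2.1]. It holds for chains as well: written as multiple integrals, its terms telescope by $\frac{x_k-x_{k+1}}{(z-x_k)(z-x_{k+1})}=\frac1{z-x_k}-\frac1{z-x_{k+1}}$.

For Nikishin systems the next lemma is known; see [LMS] and [FLM, Section 2], where the interlacing argument is taken from [ALR]. We repeat the proof because we need it for chains. Set $\Delta_{m+1}=\emptyset$.

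**Lemma 2.1.** *Let $\sigma$ be a chain with infinite supports, and let $1\le j\le m$. The form $\mathcal A_{n,j}$ has exactly $n$ zeros in $\mathbb R\setminus\Delta_{j+1}$. They are simple, lie in $\Delta_j^\circ$, and interlace those of $\mathcal A_{n+1,j}$.*

*Let $Q_j=Q_{n,j}$ be the monic polynomial with these zeros, and put*
$$Q_0=Q_{m+1}=1,\qquad \mathcal H_j=\frac{Q_{j+1}\mathcal A_{n,j}}{Q_j}\ \ (0\le j\le m),\qquad d\rho_j=\frac{\mathcal H_j\,d\sigma_j}{Q_{j-1}Q_{j+1}} .$$
*Then $\rho_j$ has constant sign, $Q_j$ is its $n$-th orthogonal polynomial, and*
$$\mathcal H_{j-1}(z)=\int\frac{Q_j(x)^2}{z-x}\,d\rho_j(x). \tag{2.6}$$

*Proof.* Let $f\not\equiv0$ be real. Suppose that $f_{j-1}$ vanishes, with multiplicities, at the zeros of a polynomial $w$, all lying in $\mathbb R\setminus\Delta_j$. Partial fractions give
$$\int Pf_j\,\frac{d\sigma_j}{w}=0,\qquad\deg P<\deg w. \tag{2.7}$$
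Hence $f_j$, if it has finitely many zeros in $\Delta_j^\circ$, changes sign there at least $\deg w$ times.

Descending from $j=m$, we see that each $f_j$ has at most $\deg f$ zeros in $\mathbb R\setminus\Delta_{j+1}$, counting multiplicities. Ascending from $j=1$, we see that if $f_1$ has the orthogonality in (2.4), then each $f_j$ changes sign at least $n$ times in $\Delta_j^\circ$. This gives the number and location of the zeros.

Applied to a nontrivial real combination of $a_{n,m}$ and $a_{n+1,m}$, the same bounds exclude multiple zeros in $\Delta_j^\circ$. So the Wronskian of $\mathcal A_{n,j}$ and $\mathcal A_{n+1,j}$ does not vanish there, and the zeros interlace.

The orthogonality of $Q_j$ is (2.7) with $w=Q_{j-1}$, or (2.4) if $j=1$. Applying it to $P(x)=[Q_{j-1}(x)Q_j(z)-Q_{j-1}(z)Q_j(x)]/(z-x)$ gives (2.6). ∎

Let $\rho_j^*$ be the $n$-point Gauss quadrature measure of $\rho_j$. If $V$ is a polynomial of degree less than $2n$, then $[V(x)-V(z)Q_j(x)^2/Q_j(z)^2]/(z-x)$ has degree less than $2n$ in $x$. Therefore
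$$\widehat{V\rho_j}-\widehat{V\rho_j^*}=V\mathcal H_{j-1}/Q_j^2. \tag{2.8}$$
Taking $j=m$ and $V=Q_{m-1}$ shows that $R_n$ is the Cauchy transform of a positive measure on $\Delta_m$ with the mass of $\sigma_m$, and that
$$R_n(z)-\widehat\sigma_m(z)=\frac{Q_{m-1}(z)}{Q_m(z)^2}\int\frac{Q_m(x)^2}{Q_{m-1}(x)}\,\frac{d\sigma_m(x)}{x-z}. \tag{2.9}$$

**Normalized errors.** We use two elementary estimates. Each $\Delta_j$ lies in a half-line, so the numbers $1/(i-x)$, $x\in\Delta_j$, lie in a sector of opening less than $\pi$. Thus, for positive $\eta$ on $\Delta_j$,
$$c\int\frac{d\eta}{1+|x|}\le|\widehat\eta(i)|\le C\int\frac{d\eta}{1+|x|}. \tag{2.10}$$
Next put $\Lambda(z)=(1+|z|)^2/|\operatorname{Im}z|$. If $H(z)$ is $z-t$ with $t$ real, or the Cauchy transform of a nonzero measure of constant sign, the Schwarz–Pick lemma gives
$$\Lambda(z)^{-1}\le|H(z)/H(i)|\le\Lambda(z). \tag{2.11}$$

Let $n\ge2$. For $j<m$, let $t,t'$ be the two zeros of $Q_{j+1}$ farthest from $\Delta_j$. By interlacing, their distance to $\Delta_j$ is at least $c$. Let $\ell_j(z)=z-x_{j,j+1}$ if $\Delta_j$ touches $\Delta_{j+1}$, and $\ell_j=1$ otherwise. Put
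$$\kappa_j(z)=\frac{|i-t|\,|i-t'|}{|\mathcal H_j(i)|}\,\frac{\ell_j(z)}{(z-t)(z-t')},\qquad \kappa_m=\ell_m=1 .$$
Then $V_j=\kappa_jQ_{j-1}Q_{j+1}$ is a polynomial of degree less than $2n$, of constant sign on $\Delta_j$. The positive measures
$$\nu_{n,j}=|V_j\rho_j|=|\kappa_j\mathcal H_j|\,\sigma_j,\qquad \mu_{n,j}=|V_j\rho_j^*|$$
have equal mass, and (2.8) gives
$$E_{n,j}:=\widehat\nu_{n,j}-\widehat\mu_{n,j}=\pm\frac{V_j\mathcal H_{j-1}}{Q_j^2}=\pm\kappa_j\mathcal H_j\frac{\mathcal A_{n,j-1}}{\mathcal A_{n,j}} .\tag{2.12}$$
In particular $E_{n,m}=\widehat\sigma_m-R_n$.

**Lemma 2.2.** *Let $\sigma$ generate a Nikishin system, or be a chain with infinite supports whose consecutive intervals do not touch. Then*
$$\frac{c\,|\ell_j(x)|}{(1+|x|)^3}\,\sigma_j\le\nu_{n,j}\le C(1+|\ell_j(x)|)\,\sigma_j,\qquad |E_{n,j}(z)|\le\frac{C}{\operatorname{dist}(z,\Delta_j)}. \tag{2.13}$$
*If $R_n\to\widehat\sigma_m$ on a set with an accumulation point in $\mathbb C\setminus\Delta_m$, then (1.1) holds.*

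*Proof.* The bounds on $\nu_{n,m}=\sigma_m$ are trivial. For $j<m$, $x\in\Delta_j\setminus\Delta_{j+1}$ and $y\in\Delta_{j+1}$,
$$\frac1{1+|x|}\le\frac{1+|y|}{|x-y|}\le C\Big(1+\frac1{|\ell_j(x)|}\Big).$$
So (2.6) and (2.10) give
$$\frac c{1+|x|}\le\Big|\frac{\mathcal H_j(x)}{\mathcal H_j(i)}\Big|\le C\Big(1+\frac1{|\ell_j(x)|}\Big). \tag{2.14}$$
Also $c/(1+|x|)\le|i-t|/|x-t|\le C$, and likewise for $t'$. This proves the bounds on $\nu_{n,j}$. The masses of $\nu_{n,j}$ and $\mu_{n,j}$ are therefore bounded, which proves the bound on $E_{n,j}$.

By (2.11), $|\kappa_j\mathcal H_j|\ge\Lambda^{-4}$. Hence (2.12) gives $|\mathcal A_{n,j-1}/\mathcal A_{n,j}|\le C\Lambda^5$ off the real line. Dividing (2.5) by $a_{n,m}$, we obtain
$$|a_{n,j}/a_{n,m}-\widehat s_{m,j+1}|\le C\Lambda^{5m}\,|R_n-\widehat\sigma_m| .$$
By Vitali's theorem, $R_n\to\widehat\sigma_m$ locally uniformly in $\mathbb C\setminus\Delta_m$. This gives (1.1) off the real line.

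Near a real point $x_0\notin\Delta_m$, multiply the difference by $((z-x_0)^2-r^2)^{5m}$, with $r$ small. On the circle $|z-x_0|=r$ this factor has modulus $(2r|\operatorname{Im}z|)^{5m}$, so the maximum principle completes the proof. ∎

### 2.2. Proof of Theorem 1.2

Fix $n$. Call a chain *$n$-atomic* if each component has exactly $n$ atoms, all interior. For any chain with $\det G\ne0$ put
$$r_j(z)=v_j^T(zG-G_j)^{-1}u_j .$$

For an $n$-atomic chain,
$$G=\Phi W\Psi^T,\qquad G_j=\Phi WD\Psi^T,\qquad u_j=\Phi W\mathbf 1,\qquad v_j=\Psi W\mathbf 1.$$
Here $D$ and $W$ are the diagonal matrices of the atoms and masses of $\sigma_j$, and the square matrices $\Phi,\Psi$ list the values of $\phi_j,\psi_j$ at the atoms. Hence the zeros of $T_j$ are the atoms of $\sigma_j$, and $r_j=\widehat\sigma_j$.

We claim the following converse. *Suppose that, for some chain, each $T_j$ has $n$ simple zeros $t_{j,k}\in\Delta_j^\circ$ and $r_j$ has positive residues there. Then the $n$-atomic chain $\tilde\sigma$ with Cauchy transforms $r_j$ has the same data of order $n$.*

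Write $G^{-1}G_j=U_jD_jU_j^{-1}$ with $D_j=\operatorname{diag}(t_{j,k})$. Put $p_j=(GU_j)^{-1}u_j$ and $q_j=U_j^Tv_j$. The residues of $r_j$ are $p_{j,k}q_{j,k}$.

By (2.2), the matrix $C_j=U_j^{-1}U_{j+1}$ satisfies $D_jC_j-C_jD_{j+1}=p_jq_{j+1}^T$. Thus
$$(C_j)_{k,l}=\frac{p_{j,k}\,q_{j+1,l}}{t_{j,k}-t_{j+1,l}} .$$
It follows that

- column $k$ of $GU_j$ is $q_{j,k}\tilde\phi_j(t_{j,k})$;
- row $k$ of $U_j^{-1}$ is $p_{j,k}\tilde\psi_j(t_{j,k})^T$.

Indeed, the first assertion for $j=1$ follows from (2.1) and $G_1U_1=GU_1D_1$, and it propagates through $GU_{j+1}=GU_jC_j$. The second for $j=m$ follows from (2.1) and $D_m(GU_m)^{-1}G=(GU_m)^{-1}G_m$, and it propagates through $U_j^{-1}=C_jU_{j+1}^{-1}$.

Substitution in
$$G=(GU_j)U_j^{-1},\quad G_j=(GU_j)D_jU_j^{-1},\quad u_j=(GU_j)p_j,\quad v_j^T=q_j^TU_j^{-1}$$
proves the claim.

Now choose any $n$-atomic chain $\sigma^0$, and let $\sigma^s=(1-s)\sigma^0+s\sigma$ for $0\le s\le1$. These are chains, their data are polynomials in $s$, and $\det G\ne0$ throughout. Let $S$ be the set of $s$ for which some $n$-atomic chain has the data of $\sigma^s$.

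Clearly $0\in S$. The set $S$ is open by the claim, because simple real zeros and positive residues persist under small perturbations.

To see that $S$ is closed, let $s_k\to s$ with $s_k\in S$. The atoms converge to zeros of the polynomials $T_j$ of $\sigma^s$. These limits are real, hence interior by (2.3). The total masses $v_j^TG^{-1}u_j$ stay bounded. So a subsequence converges to a chain that has the data of $\sigma^s$ and at most $n$ atoms in each component. Since $\det G\ne0$, it has exactly $n$.

Therefore $1\in S$, which defines $\sigma^{[n]}$.

The monic polynomial vanishing at the atoms of $\sigma_m^{[n]}$ satisfies the orthogonality in (2.4) for $\sigma^{[n]}$. Those conditions involve only $G$ and $G_m$, so this polynomial is $a_{n,m}$. The second formula in (2.4) involves only moments of order less than $n$, so it gives $a_{n,j}=a_{n,m}\widehat s^{\,[n]}_{m,j+1}$. Finally, $s^{[n]}_{m,j+1}$ has $n$ masses of one sign, which gives the interlacing. ∎

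### 2.3. Proof of Theorem 1.3

By reflection, assume that $\Delta_{m-1}$ lies to the left of $\Delta_m$. Let $\xi=\min\Delta_m$, and let $y_n$ be the smallest zero of $a_{n,m}$.

**(b) implies (a).** Applying (b) to the chains $\sigma^{[n]}$ gives $R_n\to\widehat\sigma_m$. Lemma 2.2 then gives (a).

**An estimate in the gap.** Suppose that $\Delta_{m-1}$ does not touch $\Delta_m$, and let $z$ lie between them. For every chain with infinite supports,
$$0<R_n(z)-\widehat\sigma_m(z)\le4\|\sigma_m\|\,\frac{y_n-\xi}{(\xi-z)^2}. \tag{2.15}$$
Indeed, $\mathcal E=R_n-\widehat\sigma_m$ is positive in the gap by (2.9), and $\mathcal E(z)\le\|\sigma_m\|/(\xi-z)$ because $R_n(z)<0$. This suffices if $y_n-\xi>\xi-z$. Otherwise, (2.9) shows that $(y_n-z)^2\mathcal E(z)$ increases with $z$, and comparison with the point $2\xi-y_n$ gives (2.15).

If (a) holds, then $\sigma_m^{[n]}\to\sigma_m$ weakly, and so $y_n\to\xi$ because $\xi\in\operatorname{supp}\sigma_m$. Conversely, (2.15) and Lemma 2.2 show that (d) implies (a). So (a) and (d) are equivalent whenever there is a gap.

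**(a) implies (b).** Let the moments of $\tau^{(r)}$ converge to those of $\sigma$. Adding small multiples of Lebesgue measure on compact interior subintervals, we may assume that all supports are infinite. The measures $\tau^{(r)}_m$ are tight. Passing to a subsequence, let $\tau_m^{(r)}\to\lambda$; we must show that $\lambda=\sigma_m$. For fixed $n$, the polynomials $a_{n,j}$ of $\tau^{(r)}$ tend to those of $\sigma$.

If there is a gap, apply (2.15) to $\tau^{(r)}$, let $r\to\infty$, and then let $n\to\infty$. This gives $\widehat\lambda=\widehat\sigma_m$ in the gap, so $\lambda=\sigma_m$.

Suppose instead that $\Delta_{m-1}$ touches $\Delta_m$. Then $\xi$ is an accumulation point of $\operatorname{supp}\sigma_m$. By (a), the number $Y_n$ of zeros of $a_{n,m}$ in $(\xi,\xi+1)$ tends to infinity.

Assume that $3\delta:=|\widehat\lambda(z)-\widehat\sigma_m(z)|>0$ for some $z<\xi$, and put $L=\xi-z$. Choose $n_0$ such that $|R_k(z)-\widehat\sigma_m(z)|<\delta$ for $k\ge n_0$. Given $n\ge n_0$, take $r$ so large that the following hold for the chain $\tau^{(r)}$:

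- the errors $\mathcal E_k(z)$ in (2.9), for $n_0\le k\le n$, have one sign and modulus greater than $\delta$;
- $Q_{n,m}$ has at least $Y_n$ zeros in $(\xi,\xi+1)$.

Let $K_k$ be the number of zeros of $Q_{k,m-1}$ in $(z,\xi)$ for this chain. By (2.9), $\mathcal E_k(z)$ has sign $(-1)^{K_k}$. By interlacing, $|K_{k+1}-K_k|\le1$. Hence $K_n=K_{n_0}\le n_0$.

Choose $z'$ in the middle third of $(z,\xi)$, at distance at least $L/(6n_0+6)$ from these $K_n$ zeros. All the other factors in (2.9) increase in modulus from $z$ to $z'$. Therefore
$$\frac{3\|\tau_m^{(r)}\|}{L}\ge|\mathcal E_n(z')|\ge\delta\,(6n_0+6)^{-n_0}\Big(1+\frac L{3(L+1)}\Big)^{2Y_n}.$$
This is impossible for large $n$. So $\lambda=\sigma_m$.

**The limit chain.** From now on no two consecutive intervals touch. We first show that the masses $\|\sigma_j^{[n]}\|$ are bounded. For $j=1,m$ they are moments of the chain, so let $1<j<m$.

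Consider the ratio
$$\Theta=\det\int\binom{\phi_j}{f}\,(\psi_j^T,\ f)\,w\,d\sigma_j\ \Big/\ \det\int\phi_j\psi_j^T\,w\,d\sigma_j .$$
By Schur's formula,

- $\Theta=\|\sigma_j\|-\|\sigma_j^{[n]}\|$ if $f=w=1$;
- $\Theta=\widehat\sigma_j(z)-r_j(z)$ if $w(x)=1/f(x)=z-x$.

Expand both determinants as in (2.3). The numerator has one additional variable $x\in\Delta_j$. Each of its two bordered Cauchy determinants equals the unbordered one times an interpolation error $\delta_\pm(x)$. This is the error at $x$ when $f$ is interpolated at the zeros of $X_j$ by the functions $1/(\cdot-x_{j\pm1,k})$. Thus
$$\Theta=\frac{\iint\delta_-(x)\delta_+(x)w(x)\,d\sigma_j(x)\prod_kw(x_{j,k})\,d\Gamma}{(n+1)\int\prod_kw(x_{j,k})\,d\Gamma},$$
where, in the two cases respectively,
$$\delta_\pm(x)=\frac{X_j(x)}{X_{j\pm1}(x)}\qquad\text{and}\qquad\delta_\pm(x)=\frac{X_j(x)X_{j\pm1}(z)}{(z-x)X_j(z)X_{j\pm1}(x)} .$$

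If $\Delta_j$ is unbounded, both neighbours lie on the same side of it. The first case then gives $\|\sigma_j^{[n]}\|\le\|\sigma_j\|$.

If $\Delta_j$ is bounded, fix a real $z\notin\Delta_j$ so close to it that $X_{j\pm1}(z)/X_{j\pm1}(x)>0$. In the second case $\Theta$ then has the sign of $z-x$, as do $\widehat\sigma_j(z)$ and $r_j(z)$. So $|r_j(z)|\le|\widehat\sigma_j(z)|$, which again bounds the mass.

Consequently, every subsequence of $\sigma^{[n]}$ has a further subsequence converging vaguely to a tuple $\tau$ of finite measures. The Cauchy kernels between consecutive intervals are bounded and vanish at infinity. By induction, the densities of $s^{[n]}_{1,j}$ and $s^{[n]}_{m,j}$ with respect to $\sigma_1^{[n]}$ and $\sigma_m^{[n]}$ are uniformly bounded and converge locally uniformly. Each moment of $\sigma_1^{[n]}$ and $\sigma_m^{[n]}$ is eventually constant, which gives uniform integrability.

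Hence $\tau$ is a chain with the moments of $\sigma$. By (2.3) its supports are infinite, and it has the same polynomials $a_{n,j}$ as $\sigma$.

Let $\tau'$ be another such limit. By (2.15) applied to $\tau$, we have $R_n>\widehat\tau_m$ in the gap, so $\widehat\tau_m'\ge\widehat\tau_m$ there. By symmetry, $\tau_m'=\tau_m$. So the whole sequence $R_n$ converges to $\widehat\tau_m$, and Lemma 2.2 applied to $\tau$ gives the convergence of all the approximants.

Finally, (c) forces $\tau_m=\sigma_m$, and then Lemma 2.2 applied to $\sigma$ gives (a). That (b) implies (c) is trivial. ∎

### 2.4. A logarithmic inequality

Put $\gamma=1/(m+1)$ and $\theta_j=\sin\pi j\gamma$. Then $\theta_0=\theta_{m+1}=0$, the other $\theta_j$ are positive, and
$$\theta_{j-1}+\theta_{j+1}=2\theta_j\cos\pi\gamma .$$
Define
$$F_{n,j}(z)=\frac{(Q_{j-1}Q_{j+1}/Q_j^2)(z)}{(Q_{j-1}Q_{j+1}/Q_j^2)(i)},\qquad S_n=\sum_{j=1}^m\ \sum_{Q_{n,j}(t)=0}\frac1{1+|t|}.$$
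With $\beta=1-\gamma$, let $\omega$ be the finite measure on $[1,\infty)$ given by
$$d\omega(x)=\frac{\sin\pi\gamma}{\pi}\,\frac{\sinh(\beta\operatorname{arccosh}x)}{1+x^2}\,dx .$$
Its density is comparable to $x^{-1-\gamma}$ at infinity.

The exponent $\gamma$ is suggested by the hard-edge scaling of the Cauchy matrix chain [BB]. The function $\chi$ below is the familiar solution of the saddle-point equation of the $O(n)$ matrix model [K].

**Lemma 2.3.** *Suppose that $\Delta_j\subset\varepsilon_j[-1,\infty)$, where the signs $\varepsilon_j=\pm1$ alternate. Then*
$$-CS_n\le\sum_{j=1}^m\theta_j\int\log|F_{n,j}(\varepsilon_jx)|\,d\omega(x)\le0 .$$

*Proof.* The function $\chi(z)=\cos(\beta\arccos z)$ is holomorphic off $(-\infty,-1]$. For $x\ge1$,
$$\chi(-x\pm i0)=-\cos(\pi\gamma)\,\chi(x)\pm i\sin(\pi\gamma)\sinh(\beta\operatorname{arccosh}x).$$
Write $\chi(i)=A+iB$, so that $A=\sin(\pi\gamma/2)\cosh(\beta\operatorname{arcsinh}1)$. Cauchy's formula gives
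$$\int\frac{d\omega(x)}{x+z}=\frac{A+Bz-\chi(z)}{1+z^2},\qquad\|\omega\|=B .$$
For real $s$ let $g(s)=\int\log\big|\frac{x+s}{i+s}\big|\,d\omega(x)$. Then $g(\pm\infty)=0$ and
$$g'(s)=\frac{A-\operatorname{Re}\chi(s)}{1+s^2}.$$

A zero $t$ of $Q_j$, with $s=\varepsilon_jt\ge-1$, contributes to the sum in the lemma the amount
$$(\theta_{j-1}+\theta_{j+1})g(s)-2\theta_jg(-s)=-2\theta_jh(s),\qquad h(s):=g(-s)-\cos(\pi\gamma)\,g(s).$$
We have
$$(1+s^2)h'(s)=-A(1+\cos\pi\gamma)+\big[\operatorname{Re}\chi(-s)+\cos(\pi\gamma)\chi(s)\big].$$
The bracket vanishes for $s\ge1$. For $s=\cos\varphi$, $0\le\varphi\le\pi$, it equals $\sin\pi\gamma\,\sin\beta\varphi$. Since $\gamma\le1/3$,
$$\frac{A(1+\cos\pi\gamma)}{\sin\pi\gamma}=\cos\frac{\pi\gamma}2\,\cosh(\beta\operatorname{arcsinh}1)\ge\frac{\sqrt3}2\cosh\Big(\frac23\operatorname{arcsinh}1\Big)>1.01 .$$
Thus $-C/(1+s^2)\le h'(s)<0$ on $[-1,\infty)$. As $h(\infty)=0$, we get $0<h(s)\le C/(1+|s|)$ there. Summing over the zeros proves the lemma. ∎

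### 2.5. Proof of Theorem 1.4

A dilation changes neither the hypotheses nor the conclusion, so assume that all finite endpoints lie in $[-1,1]$. Suppose that (1.1) fails.

By Lemma 2.2 there is a subsequence along which $\nu_{n,j}\to\nu_j$ and $\mu_{n,j}\to\mu_j$ vaguely for every $j$. Along it, $E_{n,j}\to E_j=\widehat\nu_j-\widehat\mu_j$ locally uniformly off $\Delta_j$, and we may choose it so that $E_m\not\equiv0$. We work along this subsequence.

**Step 1: no $E_j$ vanishes identically.** Suppose that $E_{j-1}\equiv0$ for some $j\ge2$. Then $\mu_{j-1}=\nu_{j-1}$. By the lower bound in (2.13), every point of $\operatorname{supp}\sigma_{j-1}\setminus\Delta_j$ is a limit of zeros of $Q_{n,j-1}$. These are zeros of $E_{n,j}$ by (2.12). So $E_j$ vanishes on that set.

Let $\xi$ be a finite endpoint of $\Delta_j$. On $\mathbb C\setminus\Delta_j$, each of the functions $(z-\xi)\widehat\nu_j$ and $(z-\xi)\widehat\mu_j$ either is zero or omits $(-\infty,0]$. Hence $(z-\xi)E_j$ is a quotient of bounded holomorphic functions. Thickness now gives $E_j\equiv0$. Iterating, we reach $E_m\equiv0$, a contradiction.

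**Step 2: $S_n$ is bounded.** The functions $E_{n,j}$ have no zeros in the upper half-plane, so $E_j(i)\ne0$ by Hurwitz's theorem. From (2.11) and (2.12),
$$|F_{n,j}(z)|\le C\Lambda(z)^4\,|E_{n,j}(z)|. \tag{2.16}$$
Hence $F_{n,j}'(i)$ is bounded.

With $L_j=Q_j'(i)/Q_j(i)$, this derivative equals $L_{j-1}-2L_j+L_{j+1}$, and $L_0=L_{m+1}=0$. This linear system is invertible, so the $L_j$ are bounded. By (2.10), $S_n\le C$.

In particular no $\Delta_j$ is bounded, since it contains $n$ zeros. So the $\Delta_j$ are half-lines with alternating directions $\varepsilon_j$. By reflection, assume that $\Delta_k=[\xi,\infty)$ for the index $k$ in (1.2).

**Step 3: $E_k$ is not too small.** For real $x$,
$$\log|F_{n,j}(x+i)|\ge\log|F_{n,j}(x)|-\sum_{Q_{n,j}(t)=0}\log\big(1+(x-t)^{-2}\big).$$
Splitting the integral at $|x\mp t|=|t|/2$ shows that
$$\int\log\big(1+(x\mp t)^{-2}\big)\,d\omega(x)\le \frac{C}{1+|t|}.$$
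Lemma 2.3, Step 2 and (2.16) therefore give
$$\sum_j\theta_j\int\log|E_{n,j}(\varepsilon_jx+i)|\,d\omega(x)\ge-C .$$
All the integrands are bounded above by (2.13). Fatou's lemma yields
$$\int\log|E_k(x+i)|\,d\omega(x)>-\infty. \tag{2.17}$$

**Step 4: $E_k$ is too small.** The zeros of $V_k$ lie in $(-\infty,\xi]$. So all derivatives of the polynomial $(x-\xi)^l|V_k(x)|$ are nonnegative on $\Delta_k$, and Gauss quadrature underestimates its integral.

Put $M_l=\int(1+|x|)^l\,d\sigma_k$. Using (2.13) and passing to the limit, we obtain
$$\int(x-\xi)^l\,d(\nu_k+\mu_k)\le CM_{l+1},$$
with $C$ independent of $l$. Thus $E_k$ has an asymptotic expansion in powers of $1/z$ as $z\to-\infty$.

Take a neighbouring level $k'=k\pm1$ in $\{1,\dots,m\}$. By interlacing, the $p$-th largest zero of $Q_{n,k'}$ increases with $n$ to a finite limit $t_p$. Step 2 gives $\sum_p1/(1+|t_p|)<\infty$, so $t_p\to-\infty$. For $n\ge p+2$ that zero is a zero of $V_k$. Hence $E_k(t_p)=0$ for all large $p$.

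The asymptotic expansion must therefore vanish; that is, all moments of $\nu_k-\mu_k$ are zero. Consequently, for $x\ge1$ and $l\ge1$,
$$|E_k(x+i)|=\Big|\int\frac{(y-\xi)^{l-1}\,d(\nu_k-\mu_k)(y)}{(x+i-\xi)^{l-1}(x+i-y)}\Big|\le Cx\,M_l\,(2/x)^l .$$
The right side is at most $Cxe^{-l}$ when $x\ge2eM_l^{1/l}$. Hence
$$\log|E_k(x+i)|\le\log(Cx)-\#\{l\ge1:\ 2eM_l^{1/l}\le x\}.$$
Since $\omega([x,\infty))\ge cx^{-\gamma}$ for $x\ge 1$, integration and (2.17) give $\sum_lM_l^{-\gamma/l}<\infty$. But $M_l^{1/l}\le C(\int|x|^ld\sigma_k)^{1/l}$ by Minkowski's inequality, so this contradicts (1.2). ∎

### 2.6. Proof of Theorem 1.5

After a dilation, assume that all finite endpoints lie in $[-1,1]$ and that $M=1$. We use Jensen's inequality, as in the classical argument of Szegő and Krein.

We have $|\kappa_j(i)|\ge1/|\mathcal H_j(i)|$, and $\omega$ has bounded density. So (2.12), (2.6), (2.10) and (2.14) give
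$$|E_{n,j}(i)|\ge c\int\frac{d\sigma_j(x)}{(1+|x|)^2|F_{n,j}(x)|}\ge c\int\frac{\sigma_j'(\varepsilon_jx)}{x^2\,|F_{n,j}(\varepsilon_jx)|}\,d\omega(x).$$
By Jensen's inequality and (1.3),
$$\|\omega\|\log|E_{n,j}(i)|\ge-C-\int\log|F_{n,j}(\varepsilon_jx)|\,d\omega(x).$$
Multiply by $\theta_j$ and sum. Lemma 2.3 gives $\sum_j\theta_j\log|E_{n,j}(i)|\ge-C$. Each term is bounded above by (2.13). Hence $|\widehat\sigma_m(i)-R_n(i)|=|E_{n,m}(i)|\ge c$ for all $n\ge2$. ∎

### 2.7. Proof of Corollary 1.6

Put $N_j=n_1+\dots+n_j$. The conditions at infinity say that $\int x^l\mathcal A_{\vec n,j}\,d\sigma_j=0$ for $l<n_j$. So (2.7) now holds for $\deg P<\deg w+n_j$.

The proof of Lemma 2.1 then gives (2.6) with $\deg Q_j=N_j$ (compare [GLM, Lemma 2.2]). It also shows that the zeros of $a_{\vec n,m}$ interlace with those obtained when one component of $\vec n$ is increased by one.

With the orientation of Section 2.3, the smallest zero of $a_{\vec n,m}$ is therefore at most $y_{n_1}$. Our assumptions force $n_1\to\infty$, so this zero tends to $\xi$ by Theorem 1.3(d). Formulas (2.9) and (2.15) are unchanged, and they give $a_{\vec n,m-1}/a_{\vec n,m}\to\widehat\sigma_m$ in the gap.

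Finally, $\deg(Q_{j-1}Q_{j+1})\le2N_j+N$. Form $\kappa_j$ with $N+1$ zeros of $Q_{j+1}$ instead of two, so that $\deg V_j<2N_j$. The upper bounds in (2.13) and the convergence argument of Lemma 2.2 then hold as before, with a larger fixed power of $\Lambda$. ∎

## Appendix A. Sparse and touching supports

Let $m=2$ and $d\sigma_2=e^{-x^\alpha}dx$ on $[0,\infty)$, with $0<\alpha<1/2$. Let $\sigma_1$ be any measure on $(-\infty,0]$ that is not thick and such that $(\sigma_1,\sigma_2)$ generates a Nikishin system. We show that (1.1) fails, using a variant of the classical construction of measures with vanishing moments.

Choose a nonzero bounded holomorphic function $b$ on $\mathbb C\setminus[0,\infty)$ that vanishes on $\operatorname{supp}\sigma_1\setminus\{0\}$. Fix $\alpha<\alpha'<1/2$ and put
$$f(z)=b(z)\,\overline{b(\bar z)}\,\exp\big(-(-z)^{\alpha'}\big).$$
Then $|f(z)|\le C\exp(-|z|^{\alpha'}\cos\pi\alpha')$. With $g(x)=-\pi^{-1}\operatorname{Im}f(x+i0)$, Cauchy's formula gives
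$$z^lf(z)=\int_0^\infty\frac{x^lg(x)}{z-x}\,dx,\qquad l\ge0 .$$
Thus $g\not\equiv0$ and all moments of $g$ vanish. For small $\epsilon>0$, the measure $\tau_2=\sigma_2+\epsilon g\,dx$ lies between $\sigma_2/2$ and $2\sigma_2$.

Replacing $\sigma_2$ by $\tau_2$ leaves $s_{1,2}$ unchanged, since $f=0$ almost everywhere with respect to $\sigma_1$. It also preserves the moments of $s_{2,1}$, because
$$\int x^l\widehat\sigma_1(x)g(x)\,dx=-\int t^lf(t)\,d\sigma_1(t)=0 .$$
So condition (b) of Theorem 1.3 fails, and with it (1.1). For $\alpha\ge1/3$ the measure $\sigma_2$ satisfies (1.2). Hence thickness cannot be omitted from Theorem 1.4.

Now take $\sigma_1=\sum_{p\ge0}2^{-p}\delta_{-4^{-p}}$, so that $\Delta_1=[-1,0]$ touches $\Delta_2$. A Blaschke product in the variable $\sqrt{-z}$ shows that $\sigma_1$ is not thick.

For $z<-1$, the error (2.9) has sign $(-1)^n$. If $R_n$ converged on $(-\infty,-1)$, its limit would therefore be $\widehat\sigma_2$, and Lemma 2.2 would give (1.1). So the approximants diverge. Disjointness is thus needed both for the unconditional convergence in Theorem 1.3 and in the second hypothesis of [LMS, Theorem 1.6].
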